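\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{theorem:main}}
\newtheorem*{secondtheorem}{Theorem~\ref{theorem:second}}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Optimality of the conference matrix codes]{Optimality of the
conference matrix codes of large length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a binary code of length $2d+1$ and minimum distance $d$ has at
most $4d+4$ words when $d$ is large. Thus all but finitely many of the
conference matrix codes of Sloane and Seidel are optimal. We also show that
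the greatest number of unit vectors in $\R^n$ with pairwise inner products at
most $j/n$ is $2n+\Theta(j^2)$ for $1\le j\le cn^{1/4}$, which gives the
correct second term in Balla's bound $2n+O(j^3)$ in this range.
\end{abstract}

\maketitle

\section{Introduction}

A central problem of coding theory is to determine $A(n,d)$, the greatest size
of a subset of $\{\pm1\}^n$ in which any two words differ in at least $d$
coordinates. Two words are at distance at least $(n-j)/2$ exactly when their
inner product is at most $j$. Hence, if $N(n,s)$ denotes the greatest number of
unit vectors in $\R^n$ with pairwise inner products at most $s$, then
\begin{equation}\label{eq:embed}
A\big(n,(n-j)/2\big)\le N(n,j/n).
\end{equation}

Both quantities are well understood when $j\le0$. Rankin \cite{R} determined
$N(n,s)$ for $s\le0$, and in particular $N(n,0)=2n$. Plotkin \cite{P} bounded
$A(n,d)$ for $n\le2d$, and for $n\le2d+1$ when $d$ is odd. Levenshtein showed
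that these bounds are attained if the necessary Hadamard matrices exist (see
Chapter~2 of \cite{MS}). Little is known exactly beyond this point; see the
introduction of \cite{CLL} for the spherical problem.

The first binary case outside Plotkin's range is $n=2d+1$ with $d$ even. In
1970 Sloane and Seidel \cite{SS} constructed codes with these parameters and
$2n+2=4d+4$ words, whenever there is a symmetric conference matrix of order
$n+1$. Their codes are optimal for $n=9$ (see \cite{BBMOS}) and for $n=17$
\cite{O}. They are not optimal for $n=13$, where shortening the
Nordstrom--Robinson code yields $32$ words rather than $28$. To our knowledge,
their optimality has been open for every $n>17$.

We settle the question for all large $n$ (the theorems carry the numbers they
have in the body of the paper):

\begin{maintheorem}
If $2d+1\ge10^9$, then $A(2d+1,d)\le4d+4$. Equality holds if there is a
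symmetric conference matrix of order $2d+2$, and it holds whenever $2d+1$ is a
prime power.
\end{maintheorem}

In other words, Plotkin's inequality for odd $d$ is eventually true for even
$d$ as well. Our second result concerns larger inner products:

\begin{secondtheorem}
If $j\ge1$ is a real number and $n\ge10^7j^4$, then
\[
2n+j^2/64\le N(n,j/n)\le2n+112j^2.
\]
\end{secondtheorem}

The upper bound applies to binary codes by \eqref{eq:embed}, and its second
term has the right order for them too, along suitable sequences of lengths
(Subsection~\ref{subsec:binary}).

The closest earlier work is that of Balla \cite{B}, who proved that
$N(n,j/n)=(2+o(1))n$ for $0\le j=o(n^{1/3})$. This result answered a question
of Bukh and Cox \cite{BC} and confirmed a conjecture of Tiet\"av\"ainen
\cite{T}. Balla's bound has the form $2n+O(j^3)$, so for $j=1$ it misses
$2n+2$ by an additive constant. For antipodal codes, Bukh and Cox had shown
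that the excess over $2n$ has order $j^2$, and the lower bound in
Theorem~\ref{theorem:second} comes from their construction. The difficulty in
the upper bound is that a general code is not antipodal. In fact, the
conference matrix codes contain only one pair of opposite words.

We take the general idea of exploiting a nearly sharp bound from the proof by
Cohn and Kumar \cite{CK} that the Leech
lattice is the densest lattice in $\R^{24}$. They began with a bound that was
almost, but not exactly, sharp. The small gap forced every competitor to have
approximately the same inner products as the Leech lattice. The resulting
combinatorial structure then gave much better estimates, and a local argument
removed the remaining error. Our proof has three loosely analogous stages, with the
cross polytope in place of the Leech lattice. The usual linear programming
bound is too weak for the first stage, since Levenshtein's bound \cite{L} gives
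only $N(n,1/n)\le3n+1$. We use a form of Balla's inequality instead.

No computer calculations are needed, and we have not tried to optimize the
constants. We do not determine $A(2d+1,d)$ for lengths below $10^9$, or the
order of the second term when $n^{1/4}\ll j\ll n^{1/3}$.
Appendix~\ref{appendix:background} reviews the conference matrix codes.

\section{Outline of proof}

Let $\C$ be a set of at least $2n$ unit vectors in $\R^n$ with inner products
at most $j/n$. For each point, consider the sum of the squares of its negative
inner products. A rank inequality shows that this sum is at least about $1$ on
average, while a positivity argument shows that it is at most about $1$. The
total gap between these bounds is $O(j^3)$.

In Section~\ref{section:pairs} we show that such a small gap forces nearly all
of the sum to come from a single term. Thus $\C$ consists of nearly antipodal
pairs, together with $O(j^3)$ unpaired points.

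The pairing turns upper bounds on inner products into lower bounds. In
Section~\ref{section:innerbounds} we use it to repeat the count more
accurately, and the error drops to $O(j^2)$.

Finally, suppose $j=1$ and $|\C|=2n+3$. The axes of the pairs, together with
half of the unpaired points, must satisfy two independent linear relations. In
Section~\ref{section:local} we combine them into a relation that would produce
a vector of negative squared length.

\section{Notation}

For $t\in\R$, let $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. We write $|x|$ for the
length of $x\in\R^n$, $\|u\|_p$ for the $\ell^p$ norm of a coefficient vector,
and $\|B\|$ for the operator norm of a matrix. The identity matrix is $I$, and
the all-ones matrix is $J$.

Let $s>0$. An \emph{$s$-code} is a finite set $\C$ of unit vectors in $\R^n$
with $\ip xy\le s$ for all distinct $x,y\in\C$. Let $M=|\C|$, and define a
symmetric matrix $B$ indexed by $\C$ by
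\[
B_{xy}=\ip xy^-.
\]
Its entries are nonnegative and its diagonal is zero. We will use the following
quantities throughout:
\begin{gather*}
S_x=\sum_yB_{xy}^2,\qquad \beta_x=\max_yB_{xy},\qquad h_x=1+\sum_yB_{xy},\\
\kappa=1+sM,\qquad \Delta=\sum_x(1-S_x)+8s\kappa^2M.
\end{gather*}
A subset $T$ of $\C$ is itself an $s$-code, and we write $B_T$, $\kappa_T$, and
$\Delta_T$ for the quantities attached to it.

For $u\in\R^{\C}$, let $[u]=\sum_xu_xx$. Each entry of the Gram matrix of $\C$
is at most the corresponding entry of $I-B+sJ$. Therefore, when $u$ and $v$
have nonnegative entries,
\begin{equation}\label{eq:basic}
\ip{[u]}{[v]}\le u^t(I-B)v+s\|u\|_1\|v\|_1.
\end{equation}

\begin{lemma}\label{lemma:norm}
For every $s$-code we have $\|B\|\le\kappa$, and for every $a\in\R^n$,
\[
\sum_{x\in\C}\big(\ip ax^-\big)^2\le\kappa|a|^2.
\]
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $B$ has a nonnegative unit eigenvector $u$
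with eigenvalue $\|B\|$. Then \eqref{eq:basic} gives
$0\le|[u]|^2\le1-\|B\|+sM$.

For the second assertion, take $u_x=\ip ax^-$. By \eqref{eq:basic},
$|[u]|^2\le\kappa\|u\|_2^2$, and so
\[
\|u\|_2^2=-\ip a{[u]}\le|a|\sqrt\kappa\,\|u\|_2.\qedhere
\]
\end{proof}

\section{Nearly antipodal pairs}\label{section:pairs}

The first subsection applies to every $s$-code and shows that $\Delta$ controls
how far the code is from being antipodal. The second applies this to codes with
at least $2n$ points.

\subsection{Restrictions on the negative inner products}

Define
\[
r_x=x+\sum_yB_{xy}y\qquad\text{and}\qquad e_x=sh_x^2+|r_x|^2.
\]
In a cross polytope, each $r_x$ is zero. The first inequality in the next lemma
is a pointwise form of the idea behind Balla's bound \cite{B}. The last one
will let us extract structure from it.

\begin{lemma}\label{lemma:slack}
In every $s$-code, $S_x-1\le sh_x^2$ for each $x$, and
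\begin{equation}\label{eq:budget}
\sum_x|1-S_x|\le\Delta,\qquad\sum_xe_x\le\Delta.
\end{equation}
Furthermore, for $x\ne y$,
\begin{equation}\label{eq:twopoints}
B_{xy}\big(S_x+S_y-1-B_{xy}^2\big)\le\sqrt{e_xe_y}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:basic} to columns $x$ and $y$ of $I+B$, whose $\ell^1$ norms
are $h_x$ and $h_y$. Because $(I+B)(I-B)(I+B)=I+B-B^2-B^3$, we obtain
\begin{equation}\label{eq:rr}
\ip{r_x}{r_y}\le(I+B-B^2-B^3)_{xy}+sh_xh_y.
\end{equation}
When $x=y$, it follows that
\[
0\le|r_x|^2\le1-S_x+sh_x^2.
\]
Thus $(S_x-1)^+\le sh_x^2$. Both $|1-S_x|$ and $e_x$ are therefore at most
$1-S_x+2sh_x^2$. The vector $(h_x)$ is $I+B$ applied to the all-ones vector, so
Lemma~\ref{lemma:norm} gives $\sum_xh_x^2\le(1+\kappa)^2M\le4\kappa^2M$. This
proves \eqref{eq:budget}.

Now let $x\ne y$. The entry $(B^3)_{xy}$ is a sum of nonnegative terms indexed
by walks of length three from $x$ to $y$. Keep only the walks $x,w,x,y$ and
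$x,y,w,y$. These two families have just the walk $x,y,x,y$ in common, and hence
\[
(B^3)_{xy}\ge B_{xy}\big(S_x+S_y-B_{xy}^2\big).
\]
By \eqref{eq:rr}, the left side of \eqref{eq:twopoints} is at most
$sh_xh_y+|r_x||r_y|$, which is at most $\sqrt{e_xe_y}$ by the Cauchy--Schwarz
inequality.
\end{proof}

\begin{lemma}\label{lemma:stability}
In every $s$-code, $\sum_x(1-\beta_x^2)\le4\kappa\Delta$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:twopoints} by $B_{xy}$ and sum over all ordered pairs. The
right side is at most $\|B\|\sum_xe_x\le\kappa\Delta$. The left side is
\[
\sum_x\Big(2S_x^2-S_x-\sum_yB_{xy}^4\Big)\ge\sum_xS_x(2S_x-1-\beta_x^2).
\]
We have
\[
S_x(2S_x-1-\beta_x^2)-(1-\beta_x^2)=(S_x-1)(2S_x+1-\beta_x^2)\ge-3|1-S_x|,
\]
since the product is nonnegative when $S_x\ge1$, and its second factor lies in
$[0,3]$ otherwise. By \eqref{eq:budget},
$\sum_x(1-\beta_x^2)\le(\kappa+3)\Delta\le4\kappa\Delta$.
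\end{proof}

\subsection{Pairing the points}

From here through Section~\ref{section:local}, $\C$ will be an $s$-code in
$\R^n$ with
\begin{equation}\label{eq:hyp}
s=j/n,\qquad j\ge1,\qquad n\ge10^7j^4,\qquad M=2n+k,\qquad0\le k\le n.
\end{equation}
In particular, $sM\le3j$ and $\kappa\le4j$.

The Gram matrix of $\C$ has trace $M$ and rank at most $n$, so the sum of the
squares of its entries is at least $M^2/n\ge2M+2k$. That sum is also at most
$M+\sum_xS_x+s^2M^2$. Hence
\begin{equation}\label{eq:rank}
2k\le\sum_x(S_x-1)+9j^2.
\end{equation}
Because $k\ge0$, it follows that
\begin{equation}\label{eq:Delta}
\Delta\le9j^2+384j^3\le400j^3.
\end{equation}
Note that \eqref{eq:budget}, \eqref{eq:rank}, and \eqref{eq:Delta} already give
$k=O(j^3)$, as in \cite{B}.

Call two points of $\C$ \emph{partners} if their inner product is at most
$-49/50$. No point has two partners, because their inner product would be at
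least $2(49/50)^2-1>s$. Let $\{x_1,x_1'\},\dots,\{x_m,x_m'\}$ be the pairs of
partners, and let $T$ be the set of unpaired points. Define
\[
a_i=\frac{x_i+x_i'}2,\qquad\ell_i=\frac{x_i-x_i'}2,\qquad
\alpha_i=|a_i|^2,\qquad X=\sum_{i=1}^m\alpha_i.
\]
Then $\ip{x_i}{x_i'}=-(1-2\alpha_i)$ and $\alpha_i\le1/100$.

\begin{proposition}\label{prop:pairs}
We have $X\le400j^3$ and $|T|\le5\cdot10^5j^3$.
\end{proposition}

\begin{proof}
Let $b_i=1-2\alpha_i\ge49/50$. Applying \eqref{eq:twopoints} to $x_i$ and
$x_i'$ yields
\[
S_{x_i}+S_{x_i'}-1-b_i^2\le\frac{25}{49}\big(e_{x_i}+e_{x_i'}\big),
\]
and so
\[
1-b_i^2\le\frac{25}{49}\big(e_{x_i}+e_{x_i'}\big)+|1-S_{x_i}|+|1-S_{x_i'}|.
\]
By \eqref{eq:budget}, $\sum_i(1-b_i^2)\le2\Delta$. Since
$1-b_i^2=4\alpha_i(1-\alpha_i)\ge2\alpha_i$, we get $X\le\Delta\le400j^3$.

The same estimate shows that the unpaired points interact little with the
others:
\[
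\sum_{x\notin T}\sum_{z\in T}B_{xz}^2
\le\sum_i\big(S_{x_i}+S_{x_i'}-2b_i^2\big)
\le\Delta+2\sum_i(1-b_i^2)\le5\Delta.
\]
Now regard $T$ as a code in its own right. We have
\[
\sum_{z\in T}\Big(1-\sum_{y\in T}B_{zy}^2\Big)
=\sum_{z\in T}(1-S_z)+\sum_{z\in T}\sum_{x\notin T}B_{zx}^2\le6\Delta,
\]
so $\Delta_T\le6\Delta+8s\kappa^2|T|$. Every entry of $B_T$ is less than
$49/50$, and $1-(49/50)^2>1/26$. Lemma~\ref{lemma:stability}, applied to $T$
with $\kappa_T=1+s|T|\le\kappa$, therefore gives
\[
\frac{|T|}{26}\le4\kappa_T\Delta_T\le24\Delta+\big(24s\Delta+32s\kappa^3\big)|T|.
\]
The quantity in parentheses is at most $11648j^4/n$, which is less than $1/52$.
Thus $|T|\le1248\Delta\le5\cdot10^5j^3$.
\end{proof}

We record for later use that
\begin{equation}\label{eq:small}
s\le10^{-7},\qquad sm\le\frac{3j}2,\qquad sX\le4\cdot10^{-5},\qquad
s|T|\le\frac1{20}.
\end{equation}

\section{Inner product bounds}\label{section:innerbounds}

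We now return to \eqref{eq:rank} and estimate its right side using the pairing.
If the pairs were exactly antipodal, then all inner products between different
pairs would lie in $[-s,s]$. The deviation from this is governed by the inner
products of the midpoints $a_i$, which we bound first.

The proof is a linear programming argument in the style of \cite{DGS}, using
the positive-definite kernels $\ip ab$ and $\ip ab^3$. We weight the points,
because the midpoints can have very different lengths.

\begin{lemma}\label{lemma:midpoints}
Let $c_{ip}=\ip{a_i}{a_p}$. Then
\[
\sum_{i\ne p}(c_{ip}^-)^2\le\frac{27}8j^2+\frac X{50}.
\]
\end{lemma}

\begin{proof}
For $i\ne p$, the number $c_{ip}$ is the average of four inner products between
distinct points of $\C$, so $c_{ip}\le s$. Let $\lambda_i=\sqrt s+10\alpha_i$.
Expanding $\big|\sum_ia_i^{\otimes3}/\lambda_i\big|^2\ge0$ gives
\[
\sum_{i\ne p}\frac{(c_{ip}^-)^3}{\lambda_i\lambda_p}
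\le\sum_i\frac{\alpha_i^3}{\lambda_i^2}+s^3\Big(\sum_i\frac1{\lambda_i}\Big)^2
\le\frac X{100}+s^2m^2.
\]
Next, $\lambda_i^2\le2s+200\alpha_i^2\le2s+1/50$, so expanding
$\big|\sum_i\lambda_ia_i\big|^2\ge0$ gives
\[
\sum_{i\ne p}\lambda_i\lambda_pc_{ip}^-
\le\sum_i\lambda_i^2\alpha_i+s\Big(\sum_i\lambda_i\Big)^2
\le\Big(2s+\frac1{50}\Big)X+2s^2m^2+200sX^2.
\]
For $c\ge0$ and $\lambda>0$ we have $2c^2\le c^3/\lambda+\lambda c$. Adding the
two estimates therefore yields
\[
2\sum_{i\ne p}(c_{ip}^-)^2\le3s^2m^2+\Big(\frac3{100}+2s+200sX\Big)X,
\]
and the lemma follows from \eqref{eq:small}.
\end{proof}

\begin{proposition}\label{prop:upper}
If $j\ge1$ and $n\ge10^7j^4$, then $N(n,j/n)\le2n+112j^2$.
\end{proposition}

\begin{proof}
Because $112j^2<n$, a counterexample would contain one with at most $3n$
points. It thus suffices to show that $k\le112j^2$ under the hypotheses
\eqref{eq:hyp}. We divide $\sum_x(S_x-1)$ into four parts: the terms with
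$x\in T$, and three kinds of contributions to the terms with $x\notin T$.

\emph{Unpaired points.} Let $\sigma=\sum_{x\in\C}x$, so that
$|\sigma|^2\le\kappa M$ by \eqref{eq:basic}. For each $z\in\C$ we have
$\ip z\sigma\le\kappa-(h_z-1)$, and hence $h_z\le2\kappa+\ip z\sigma^-$. Apply
Lemma~\ref{lemma:slack}, and then Lemma~\ref{lemma:norm} to the code $T$, for
which $\kappa_T\le21/20$:
\[
\sum_{z\in T}(S_z-1)\le s\sum_{z\in T}h_z^2
\le8\kappa^2s|T|+2\kappa_T\kappa sM
\le6.4j^2+25.2j^2\le32j^2.
\]

\emph{Partners.} The inner products within pairs, together with the terms $-1$
for the paired points, contribute
\[
\sum_i\big(2(1-2\alpha_i)^2-2\big)=-8\sum_i\alpha_i(1-\alpha_i)\le-7.92X.
\]

\emph{A pair and an unpaired point.} For distinct $x,y\in\C$ we have
$B_{xy}\le s-\ip xy$. Thus for $z\in T$,
\[
B_{x_iz}+B_{x_i'z}\le2\big(s+\ip{a_i}z^-\big),
\]
and so
\[
B_{x_iz}^2+B_{x_i'z}^2\le4\big(s+\ip{a_i}z^-\big)^2
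\le20s^2+5\big(\ip{a_i}z^-\big)^2.
\]
By Lemma~\ref{lemma:norm} for $T$, the sum over $i$ and $z$ is at most
\[
20s^2m|T|+5\kappa_TX\le1.5j+5.25X.
\]

\emph{Two different pairs.} In the same way, the four entries of $B$ with row
in pair $i$ and column in pair $p$ add up to at most $4(s+c_{ip}^-)$. Their
squares then add up to at most $32s^2+32(c_{ip}^-)^2$. By
Lemma~\ref{lemma:midpoints}, the total over all $i\ne p$ is at most
\[
32s^2m^2+108j^2+0.64X\le180j^2+0.64X.
\]

Substituting these four bounds into \eqref{eq:rank}, we find that
\[
2k\le(9+32+1.5+180)j^2+(5.25+0.64-7.92)X\le223j^2.\qedhere
\]
\end{proof}

\section{The exact bound}\label{section:local}

In this section $j=1$ and $n\ge10^9$. Proposition~\ref{prop:pairs} then gives
$|T|\le5\cdot10^5$ and $s|T|\le5\cdot10^{-4}$.

We know nothing about how the unpaired points are arranged, and even one of
them could affect the exact count. The following lemma shows that they are
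worth no more than pairs: they use up at least one dimension for every two
points. Its proof is a weighted version of Lov\'asz's partition argument
\cite{Lo}.

\begin{lemma}\label{lemma:half}
There is a subset $U\subseteq T$ with $|U|\ge|T|/2$ such that for all
$w\in\R^U$,
\[
\Big|\sum_{z\in U}w_zz\Big|^2\ge0.49\,\|w\|_2^2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:norm}, $\|B_T\|\le\kappa_T$. Taking a Perron eigenvector on
each irreducible block of $B_T$ gives a vector $\pi$ with positive entries such
that $B_T\pi\le\kappa_T\pi$ entrywise. Divide $T$ into two parts so as to
maximize the sum of $B_{yz}\pi_y\pi_z$ over $y$ and $z$ in different parts, and
let $U$ be a part of size at least $|T|/2$. Moving a point $y\in U$ to the
other part cannot increase this sum, so
\[
\sum_{z\in U}B_{yz}\pi_z\le\frac12\sum_{z\in T}B_{yz}\pi_z\le\frac{\kappa_T}2\pi_y.
\]
Since $B_U$ is nonnegative and symmetric, it follows that
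$\|B_U\|\le\kappa_T/2$. The Gram matrix of $U$ is $I-B_U+P$, where the entries
of $P$ lie in $[0,s]$. Its least eigenvalue is therefore at least
$1-\kappa_T/2-s|T|>0.49$.
\end{proof}

The next proof combines two known ideas. Splitting a linear relation into its
positive and negative parts is the classical way to prove $N(n,0)=2n$, and
studying the space of relations among nearly orthogonal lines is the method of
Bukh and Cox \cite{BC}.

\begin{proposition}\label{prop:exact}
If $n\ge10^9$, then $N(n,1/n)\le2n+2$.
\end{proposition}

\begin{proof}
Suppose $\C$ is a $(1/n)$-code with $2n+3$ points. Then $2m+|T|=2n+3$, so
$m\le n+1$ and $m+|U|\ge n+2$. Consequently, the solutions
$(u,w)\in\R^m\times\R^U$ of
\begin{equation}\label{eq:relation}
\sum_{i=1}^mu_i\ell_i+\sum_{z\in U}w_zz=0
\end{equation}
form a space of dimension at least two. By Lemma~\ref{lemma:half}, $u$
determines $w$. Thus there are orthonormal vectors $u',u''\in\R^m$ such that
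every linear combination of them extends to a solution.

We choose a combination with small $\ell^1$ norm. The average over $\theta$ of
$\|u'\cos\theta+u''\sin\theta\|_1$ is
\[
\frac2\pi\sum_{i=1}^m\sqrt{(u_i')^2+(u_i'')^2}\le\frac2\pi\sqrt{2m}.
\]
Hence \eqref{eq:relation} has a solution with
\[
\|u\|_2=1\qquad\text{and}\qquad\|u\|_1\le0.901\sqrt n.
\]
Interchanging $x_i$ and $x_i'$ changes the sign of $\ell_i$, so we may assume
that every $u_i$ is nonnegative.

The coefficients $w_z$ are small. By \eqref{eq:basic}, both $\sum_iu_ix_i$ and
$\sum_iu_ix_i'$ have squared length at most $1+sm\le2.01$, and so does
$\sum_iu_i\ell_i$, which is half their difference. By \eqref{eq:relation} and
Lemma~\ref{lemma:half}, $\|w\|_2^2\le2.01/0.49$. Therefore
\[
\|w\|_1\le\sqrt{5\cdot10^5\cdot2.01/0.49}<1500<0.048\sqrt n.
\]

Now rewrite \eqref{eq:relation} as
\[
\sum_iu_ix_i+2\sum_{z\in U}w_z^+z=\sum_iu_ix_i'+2\sum_{z\in U}w_z^-z.
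\]
The two sides are nonnegative combinations of disjoint subsets of $\C$. Their
inner product is nonnegative, because they are equal. On the other hand,
$B_{x_ix_i'}\ge49/50$ for each $i$, so \eqref{eq:basic} bounds it above by
\begin{align*}
-\frac{49}{50}\|u\|_2^2
+\frac1n\big(\|u\|_1+2\|w^+\|_1\big)\big(\|u\|_1+2\|w^-\|_1\big)
&\le-0.98+\frac1n\big(\|u\|_1+\|w\|_1\big)^2\\
&\le-0.98+0.949^2<0.
\end{align*}
This contradiction proves the proposition.
\end{proof}

Together with \eqref{eq:embed} and the codes described in
Appendix~\ref{appendix:background}, this gives our main result:

\begin{theorem}\label{theorem:main}
If $2d+1\ge10^9$, then $A(2d+1,d)\le4d+4$. Equality holds if there is a
symmetric conference matrix of order $2d+2$, and it holds whenever $2d+1$ is a
prime power.
\end{theorem}

\section{Sharpness of the second term}\label{section:sharp}

\subsection{Spherical codes}

The following construction is an instance of that in \cite{BC}. We include it
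because we need a bound that is uniform in $j$.

\begin{proposition}\label{prop:lower}
If $n\ge2$ and $1\le j\le\sqrt n$, then $N(n,j/n)\ge2n+j^2/64$.
\end{proposition}

\begin{proof}
When $j<4$, take the $n+1$ vertices of a regular simplex and their negatives.
Otherwise, let $r=4^g$ be the largest power of $4$ with $r\le j^2/16$, so that
$r>j^2/64$. The matrix $H=(2I_4-J_4)^{\otimes g}$ is symmetric, its entries are
$\pm1$, its diagonal entries are $1$, and $H^2=rI$. Since its trace is $r$, its
eigenvalue $\sqrt r$ has multiplicity $\mu=(r+\sqrt r)/2$.

Let $p=\lfloor n/r\rfloor$ and $\varepsilon=1/(p\sqrt r-1)$. We have
$p\sqrt r\ge n/(2\sqrt r)\ge2n/j\ge2$, and hence $\varepsilon\le j/n$. The
matrix
\[
(1+\varepsilon)I-\varepsilon H\otimes J_p
\]
is positive semidefinite of rank $rp-\mu$. It is thus the Gram matrix of $rp$
unit vectors in a subspace of $\R^n$ of that dimension, with inner products
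$\pm\varepsilon$. Adjoin an orthonormal basis of the orthogonal complement, and
then the negatives of all these vectors. The result is a $(j/n)$-code with
$2n+2\mu\ge2n+r$ points.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together prove our second
theorem:

\begin{theorem}\label{theorem:second}
If $j\ge1$ is a real number and $n\ge10^7j^4$, then
\[
2n+j^2/64\le N(n,j/n)\le2n+112j^2.
\]
\end{theorem}

\subsection{Binary codes}\label{subsec:binary}

Binary examples come from deleting coordinates from a Hadamard code, in the
pattern familiar from dual BCH codes. Fix $t\ge3$, and let $q$ be a power of
$2$. Restrict the $q^t$ additive characters of $\F_q^t$ to the complement of
the curve
\[
\{(x,x^3,\dots,x^{2t-1}):x\in\F_q\}.
\]
This gives $q^t$ words of length $n=q^t-q$. The inner product of two of them is
$-\sum_{x\in\F_q}(-1)^{\Tr f(x)}$, where $f$ is a nonzero polynomial of odd
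degree at most $2t-1$. Weil's bound \cite[Theorem~5.38]{LN} says that its
absolute value is at most $j=(2t-2)\sqrt q$. Including the negatives of the
words, we obtain
\[
A\big(n,(n-j)/2\big)\ge2n+2q=2n+\frac{j^2}{2(t-1)^2}.
\]
For large $q$ these parameters satisfy $n\ge10^7j^4$. Thus the second term in
Theorem~\ref{theorem:second} has the correct order for binary codes along this
sequence.

\subsection{The exponent $1/4$}

The pairing in Proposition~\ref{prop:pairs} really does fail when $j$ reaches
order $n^{1/4}$. Let $n=q^2+q+1$, and let $D$ be the adjacency matrix of the
incidence graph of a projective plane of order $q$. Its eigenvalues are
$\pm(q+1)$, each with multiplicity $1$, and $\pm\sqrt q$, each with
multiplicity $n-1$. If $\gamma=\big((q+1)/\sqrt q-1\big)/(2n)$, then
\[
\frac1{1+\gamma}\Big(I-\frac D{\sqrt q}+\gamma J\Big)
\]
is positive semidefinite of rank $n$. It is the Gram matrix of $2n$ unit
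vectors in $\R^n$ whose inner products lie between $-1/\sqrt q$ and
$n^{1/4}/(2n)$. No two of these points are close to antipodal, so a different
argument would be needed to extend Theorem~\ref{theorem:second} to this range.

\appendix
\section{Background}\label{appendix:background}

Here we recall the codes that attain the bound in Theorem~\ref{theorem:main}.
See Chapter~2 of \cite{MS} for more information.

A \emph{symmetric conference matrix} of order $n+1$ is a symmetric matrix with
zero diagonal, all other entries $\pm1$, and square $nI$. Change signs so that
the off-diagonal entries of the first row and column are $1$, and then delete
that row and column. What remains is a symmetric $n\times n$ matrix $Q$ with
row sums zero and $Q^2=nI-J$.

The \emph{conference matrix code} \cite{SS} consists of the rows of $I+Q$, the
rows of $I-Q$, the all-ones word, and its negative. We have
\[
(I\pm Q)^2=(n+1)I-J\pm2Q\qquad\text{and}\qquad(I+Q)(I-Q)=J-(n-1)I,
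\]
and each row of $I\pm Q$ has sum $1$. It follows that these $2n+2$ words have
pairwise inner products at most $1$, so their minimum distance is at least
$(n-1)/2$.

When $n$ is an odd prime power, let $\chi$ be the quadratic character of
$\F_n$, and set $Q_{xy}=\chi(x-y)$. Then $Q$ has row sums zero and
$QQ^t=nI-J$. If $n\equiv1\pmod4$, then $Q$ is symmetric and the construction
above applies. If $n\equiv3\pmod4$, then $Q$ is antisymmetric and
$(I+Q)(I+Q)^t=(n+1)I-J$. In that case the rows of $I+Q$, the all-ones word, and
their negatives form a code with the same parameters, namely a punctured
Hadamard code.

\end{document}
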